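\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fk}{\mathfrak k}
\newcommand{\Hf}{H_{\mathrm f}}
\newcommand{\Pf}{P_{\mathrm f}}
\newcommand{\tHf}{\tilde H_{\mathrm f}}
\newcommand{\tPf}{\tilde P_{\mathrm f}}
\newcommand{\one}{\mathbf 1}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\title[Quantum friction at arbitrary coupling]{Spectrum and relaxation in a model for quantum friction at arbitrary coupling}
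\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the quantized Bruneau--De Bi\`evre model of a particle moving through a medium of independent vibrating membranes. For every nonzero coupling constant, every total momentum and every infrared exponent $\mu>-1$, we prove that all the energy above the bottom of the spectrum is radiated and that the mean velocity of the particle tends to zero. The Hamiltonians at fixed total momentum have purely absolutely continuous spectrum, apart from a possible ground state at zero momentum. This ground state exists for all couplings if and only if $\mu\ge-\frac12$, a range that includes linear friction. In that range every state converges locally to it.
\end{abstract}

\maketitle

\section{Introduction}

A particle moving through a medium whose internal vibrations it can excite is slowed down. Bruneau and De Bi\`evre \cite{BD} described this effect by a Hamiltonian system in which an independent wave field on $\R^3$, a ``membrane'', is attached to each point of $\R^d$. Since the membranes are not coupled to each other, they can absorb any momentum at an arbitrarily small cost in energy. At low speed $|v|$ the drag force is proportional to $|v|^{2(\mu+1)}$, where $\mu>-1$ governs the coupling to low frequencies. For linear friction, $\mu=-\frac12$, and a large wave speed, it is proved in \cite{BD} that the classical particle comes to rest.

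The quantum model was studied by Bruneau \cite{Br} with a confining potential, and by De Bi\`evre, Faupin and Schubnel \cite{DFS} without one. The latter showed that the Hamiltonian $H(P)$ at total momentum $P$ has spectrum $[E_g,\infty)$ for all $P$. Their other main results need a small coupling constant $g$. They are the existence of a ground state of $H(0)$ for $\mu>-\frac12$, and absolute continuity of the rest of the spectrum for $\mu>\frac12$. For $P\ne0$ they exclude eigenvalues when the form factors never vanish, under a smallness condition on $g$ that depends on $|P|$. Duerinckx and Shirley \cite{DS} later allowed general infrared behaviour and obtained a description in terms of resonances. Their analysis is again at weak coupling, for $P\neq0$, and at energies away from the bottom of the spectrum.

It is conjectured in \cite{DFS} that the system approaches a ground state with vanishing mean particle momentum, together with radiation carrying the total momentum. Relaxation results of this type are known at weak coupling for massless spin-boson models \cite{DK,DGK,FS}.

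In this paper we determine the spectral type of $H(P)$ above $E_g$ for all $g\ne0$, all $P$ and all $\mu>-1$, without assuming that the form factors never vanish. In the same generality we prove that the particle slows down. We prove convergence to the ground state for all $g\neq0$ when $\mu\ge-\frac12$.

Section \ref{s:model} contains the model and the main result, Theorem \ref{main}. Its parts are proved in Sections \ref{s:ac}--\ref{s:dyn}. Two technical lemmas are placed in the appendices.

\section{The quantum model}\label{s:model}

\subsection{The total Hamiltonian and its fibers}
Let $d\ge1$ and let $\F$ be the symmetric Fock space over $\mathfrak h=L^2(\R^3\times\R^d,dk\,d\xi)$, with vacuum $\Omega$. Put
\[
\omega=|k|,\quad \Hf=\dG(\omega),\quad \Pf=\dG(\xi),\quad \Phi(f)=a^*(f)+a(f),\quad \|f\|_\omega=\|(1+\omega^{-1/2})f\|.
\]
The Hamiltonian on $L^2(\R^d,dq;\F)$ is $-\Delta_q+\Hf+g\Phi(e^{-iq\cdot\xi}h)$, where
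\[
h(k,\xi)=|k|^\mu\hat\rho_1(\xi)\hat\rho_2(k).
\]
Throughout, $\rho_1$ and $\rho_2$ are real radial Schwartz functions, and
\[
\mu>-1,\qquad g\neq0,\qquad \rho_1\not\equiv0,\qquad \hat\rho_2(0)\ne0 .
\]
The condition on $\mu$ says that $\|h\|_\omega<\infty$. By translation invariance, the Hamiltonian is the direct integral of the operators
\[
H(P)=(P-\Pf)^2+\Hf+g\Phi(h),\qquad P\in\R^d.
\]
They are self-adjoint on $\D=\D(\Lambda^2)$, where $\Lambda=(1+\Hf+\Pf^2)^{1/2}$. The particle momentum is $p=P-\Pf$. The only result we use from \cite{DFS} is Theorem 3.1(i) there: for all $g$ and $\mu>-1$ there is $E_g\le0$ such that $\sigma(H(P))=[E_g,\infty)$ for every $P$. We write
\[
H_P=H(P)-E_g\ge0,\qquad H^{\rm fr}_P=(P-\Pf)^2+\Hf,\qquad \psi_t=e^{-itH_P}\psi .
\]

\subsection{The radiated field}
Let $\mathcal K=L^2(\R^{3+d};\F)=\mathfrak h\otimes\F$, and define
\[
(\fa u)(k,\xi)=|k|^{1/2}a(k,\xi)u,\qquad (L_P\Psi)(k,\xi)=(H_{P-\xi}+|k|)\Psi(k,\xi).
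\]
Thus $\|\fa u\|=\|\Hf^{1/2}u\|$. We will see that for $\psi\in\D(\Lambda)$ the weak limits
\begin{equation}\label{R}
\cR_\pm\psi=\operatorname*{w-lim}_{t\to\pm\infty}e^{itL_P}\fa\psi_t
\end{equation}
exist in $\mathcal K$. They are the asymptotic annihilation operators, as in \cite{DG}, multiplied by $|k|^{1/2}$. Hence $\|\cR_+\psi\|^2$ is the mean energy of the outgoing radiation, and $\|\cR_-\psi\|^2$ that of the incoming radiation.

\subsection{Main results--Discussion}

\begin{theorem}\label{main}
Let $P\in\R^d$ and $\psi\in\D$, $\|\psi\|=1$.
\begin{itemize}
\item[(i)] We have
\begin{equation}\label{energy}
\|\cR_\pm\psi\|^2=\la\psi,(H(P)-E_g)\psi\ra .
\end{equation}
Moreover $\sigma_{\rm ac}(H(P))=[E_g,\infty)$, $\sigma_{\rm sc}(H(P))=\emptyset$ and $\sigma_{\rm pp}(H(P))\subset\{E_g\}$.
\item[(ii)] If $P\ne0$, then $H(P)$ has no eigenvalue. There is $g_c\in[0,\infty]$ such that $H(0)$ has a unique ground state $\psi_{\rm gs}$ for $|g|<g_c$, and none for $|g|>g_c$. It satisfies
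\[
\begin{array}{ll}
g_c=\infty&\text{if and only if }\mu\ge-\frac12,\\[2pt]
g_c>0&\text{if }\mu>-\frac12-\frac d4,\\[2pt]
g_c=0&\text{if }\mu\le-\frac12-\frac d4\text{ and }\hat\rho_1(0)\ne0.
\end{array}
\]
\item[(iii)] As $|t|\to\infty$,
\[
\la\psi_t,p\,\psi_t\ra\to0,\qquad \Big\|\frac1t\int_0^te^{isH_P}p\,\psi_s\,ds\Big\|\to0 .
\]
\item[(iv)] Suppose that $\mu\ge-\frac12$, or that $\mu>-\frac12-\frac d4$ and $|g|$ is small enough (independently of $P$ and $\psi$). If $F$ is bounded and Lipschitz on $\R^d$, $\|f\|_\omega<\infty$ and $\|\psi_{\rm gs}\|=1$, then
\[
\lim_{|t|\to\infty}\la\psi_t,F(p)e^{i\Phi(f)}\psi_t\ra=\la\psi_{\rm gs},F(-\Pf)e^{i\Phi(f)}\psi_{\rm gs}\ra .
\]
\end{itemize}
\end{theorem}

The identity \eqref{energy} is a form of asymptotic completeness. It counts energy rather than bosons, so it needs no bound on the number of soft bosons. Since $\dot q=2p$, part (iii) says that the mean velocity $(q(t)-q(0))/t$ vanishes asymptotically and that the field takes up all the momentum. Part (iv) is the convergence conjectured in \cite{DFS}. The limit state has total momentum zero whatever $P$ is, the difference being radiated.

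Part (ii) contradicts Proposition 3.2 of \cite{DFS} at $P=0$. That proposition excludes a ground state whenever $\mu\le-\frac12$ and $\hat\rho_1(0)\ne0$. Its proof, in Appendix B there, takes the one-boson component of a ground state to be square integrable in $k$ on the null set $\xi=0$, and this need not hold. Already the first order term $-gh/(|k|+\xi^2)$ lies in $\mathfrak h$ for $\mu>-\frac12-\frac d4$, whereas its restriction to $\xi=0$ is in $L^2(\R^3)$ only for $\mu>-\frac12$.

Some questions remain. We do not decide whether there is a ground state at $|g|=g_c$, nor whether $g_c>0$ in the one case left out of (ii): $d=1$, $\mu\le-\frac34$, $\hat\rho_1(0)=0$. For $\mu<-\frac12$ we prove (iv) only at small coupling. Our method also gives no decay rates, unlike the Mourre theory of \cite{DFS,DS}.

\subsection{Strategy of the proof}
At late times a state no longer emits bosons of any given frequency, so all its multi-boson emission amplitudes tend to zero. We express these amplitudes through retarded commutators, whose Fourier transforms are boundary values of analytic functions. This device comes from axiomatic field theory \cite{LSZ}. The vanishing therefore extends to processes in which energy is also supplied to the particle, as long as the net effect is a loss. Using the quadratic form of the kinetic energy, we deduce that no operation on the particle can lower the energy of a late-time state. These operations are rich enough to remove the bosons around the particle, and this yields \eqref{energy}. Parts (iii) and (iv) follow from the same circle of ideas.

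Part (ii) uses path integrals. Several tools are borrowed: the positivity argument of Gross \cite{Gr}, the overlap criterion for ground states \cite{Sp,LHB}, Ginibre's inequality \cite{Gi}, the renewal structure of polaron measures \cite{MV,BP}, Pfister's version of the Mermin--Wagner argument \cite{Pf}, Dyson's hierarchical model \cite{Dy} and Maurey's sampling argument \cite{Pi}. For a critical coupling in the spin-boson model see \cite{BHKP}, and for localization of related path measures see \cite{Sp86,BSS}.

\section{Proof of (i): Absolute continuity of the spectrum}\label{s:ac}

We fix $P$ and write $L=L_P$. Operators on $\mathfrak h$ act on the first factor of $\mathcal K$. The estimates of Lemma \ref{est} are used freely. In particular, $\psi_t$ stays bounded in $\D$ if $\psi\in\D$.

\subsection{Radiation and cloud}
Let $\Pi_{\rm c}$ be the orthogonal projection in $\mathfrak h$ onto the closure of $\{\theta(\omega,\xi)h:\theta\text{ bounded}\}$. It commutes with $L$.

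\begin{lemma}\label{rad}
The limits \eqref{R} exist, $\|\cR_\pm\psi\|\le C\|\Lambda\psi\|$, and $\cR_\pm e^{-itH_P}=e^{-itL}\cR_\pm$. There is a bounded operator $\mathcal C:\F\to\mathcal K$ such that, in norm,
\begin{equation}\label{cloud}
\fa\psi_t=e^{-itL}\cR_\pm\psi+\Pi_{\rm c}\mathcal C\psi_t+o(1),\qquad t\to\pm\infty .
\end{equation}
The operator $\mathcal C\Lambda^{-1}$ is a norm limit of finite sums of operators $u\mapsto f\otimes Bu$, with $f\in\mathfrak h$ and $B$ bounded.
\end{lemma}

\begin{proof}
Put $m(\omega)=\sqrt{4\pi}\,g\,\omega^{3/2+\mu}\hat\rho_2(\omega)$ for $\omega>0$ and $m=0$ otherwise. Then $m(\omega)=\int e^{i\omega r}\kappa(r)dr$ with $|\kappa(r)|\le C(1+|r|)^{-5/2-\mu}$. For $u\in L^2(\R\times\R^d;\F)$ define
\[
(\mathcal Iu)(k,\xi)=\frac1{\sqrt{4\pi}\,|k|}\int e^{i|k|r}u(r,\xi)\,dr .
\]
We have $\|\mathcal Iu\|^2\le2\pi\|u\|^2$, with equality if $u$ is a convolution with $\kappa$ in $r$. Let $F(s,\xi)=\hat\rho_1(\xi)e^{isH_{P-\xi}}\psi_s$ and $t\ge0$. The pull-through formula \eqref{pull} reads
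\begin{equation}\label{pt}
e^{itL}\fa\psi_t=\fa\psi-i\,\mathcal I[\kappa*(\one_{[0,t]}F)] .
\end{equation}
Set $\beta_t=\kappa*(\one_{[t,\infty)}F)-\one_{[t,\infty)}(\kappa*F)$. Then $\beta_t(t+r,\xi)=e^{itH_{P-\xi}}B(r,\xi)\psi_t$, where
\[
B(r,\xi)=\hat\rho_1(\xi)\int(\one_{s\ge0}-\one_{r\ge0})\kappa(r-s)e^{isH_{P-\xi}}e^{-isH_P}ds .
\]
We have $\|B(r,\xi)\|\le C|\hat\rho_1(\xi)|(1+|r|)^{-3/2-\mu}$, which is square integrable because $\mu>-1$. Also $B(r,\xi)\Lambda^{-1}$ is norm continuous for $r\ne0$, so it can be approximated in $L^2$ by step functions. Hence $\mathcal Cu=i\,\mathcal I[B(\cdot)u]$ has the stated properties. Moreover $e^{itL}\mathcal C\psi_t=i\,\mathcal I\beta_t$ tends weakly to zero.

Inserting $\kappa*(\one_{[0,t]}F)=\one_{[0,t]}(\kappa*F)+\beta_0-\beta_t$ in \eqref{pt} gives
\[
e^{itL}(\fa-\mathcal C)\psi_t=(\fa-\mathcal C)\psi-i\,\mathcal I[\one_{[0,t]}(\kappa*F)] .
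\]
Since $\|\fa\psi_t\|\le C\|\Lambda\psi\|$, \eqref{pt} bounds $\kappa*(\one_{[0,t]}F)$ in $L^2$ uniformly in $t$. The same is then true of $\one_{[0,t]}(\kappa*F)$, so the right-hand side converges in norm. This proves the existence of $\cR_+$, the bound, the intertwining relation, and \eqref{cloud} without $\Pi_{\rm c}$.

By \eqref{pull}, $(1-\Pi_{\rm c})e^{itL}\fa\psi_t$ is constant. So $(1-\Pi_{\rm c})e^{itL}\mathcal C\psi_t$ converges in norm, necessarily to zero. Negative times are treated in the same way.
\end{proof}

For $f\in L^2(\R^3)$ and $\Psi\in\mathcal K$, the Riemann--Lebesgue lemma and dominated convergence give
\begin{equation}\label{RL}
\int\overline{f(k)}\,(e^{-itL}\Psi)(k,\cdot)\,dk\to0\quad\text{in }L^2(\R^d;\F),\qquad|t|\to\infty .
\end{equation}
Consequently $\Pi e^{-itL}\Psi\to0$ for every finite rank operator $\Pi$ on $\mathfrak h$.

\subsection{The energy of a late-time state cannot be lowered}
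Let $\fB$ be the $C^*$-algebra generated by the resolvents $(H_Q+1)^{-1}$, $Q\in\R^d$. We write $v(s)=\int\hat v(\omega)e^{is\omega}d\omega$. The central result of this section is the following.

\begin{proposition}\label{cool}
Let $\psi\in\D$, $Q\in\R^d$, $Y\in\fB+\mathbb C$ and $\hat v\in C_c^\infty((0,\infty))$. Then
\begin{equation}\label{nocool}
\int v(s)e^{isH_Q}Y\psi_{t+s}\,ds\to0,\qquad|t|\to\infty .
\end{equation}
In particular, if $\psi=\one_{[\lambda_1,\lambda_2]}(H_P)\psi$ and $\varphi\in C_c((-\infty,\lambda_1))$, then $\varphi(H_Q)Y\psi_t\to0$.
\end{proposition}

\begin{proof}
We work in the orthogonal sum $\bigoplus_{Q\in\R^d}\F$, with $\hat H=\bigoplus H_Q$ and $p=\bigoplus(Q-\Pf)$, and we place $\psi$ in the summand $P$. Let $G_\xi$ map each summand $Q$ identically onto the summand $Q-\xi$. It represents $e^{-i\xi\cdot q}$. Write $X(s)=e^{is\hat H}Xe^{-is\hat H}$. We have
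\begin{equation}\label{comm}
[\hat H,G_\xi]=G_\xi(\xi^2-2\xi\cdot p),\qquad[[\hat H,G_\xi],G_{\xi'}]=2\,\xi\cdot\xi'\,G_{\xi+\xi'} .
\end{equation}
Every operator $X$ below shifts the summands by a fixed vector. We regard its restriction $X_Q$ to the summand $Q$ as an operator in $\F$. Convergence of such operators means convergence of $X_Q\Lambda^{-2}$ in norm for each $Q$. Products of operators $G_\xi(s)$ are $C^1$ functions of the times in this sense, because the commutator of $\hat H$ with $[\hat H,G_\xi]$ is bounded from $\D$ to $\F$ in each summand.

For an open interval $I$, let $\cM_I$ be the set of $X$ such that
\[
\int v(s)X(s)\psi_t\,ds\to0\quad(|t|\to\infty)\qquad\text{for all }\hat v\in C_c^\infty(I).
\]
It is stable under linear combinations, limits and time translations. Put $\cM=\cM_{(0,\infty)}$. Choose $\omega_0>0$ such that $\hat\rho_2(k)\ne0$ for $|k|\le\omega_0$. Let $U=\{\hat\rho_1\neq0\}$, a nonempty symmetric open set.

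\medskip
\textbf{Step 1: time-ordered products.} For $\xi_j\in U$ and $\hat v_j\in C_c^\infty((0,\omega_0))$ put
\[
T_n=\int v_1(t_1)\cdots v_n(t_n)\,\mathrm T[G_{\xi_1}(t_1)\cdots G_{\xi_n}(t_n)]\,dt_1\cdots dt_n,\qquad T_0=1,
\]
where $\mathrm T$ places later times to the left. We claim that $T_n\psi_t\to0$ for $n\ge1$.

Let $X=\mathrm T[G_{\xi_1}(t_1)\cdots G_{\xi_n}(t_n)]$ with all $|t_j|\le\tau$, and let $\fa_\tau=e^{i\tau L_Q}\fa e^{-i\tau H_Q}$ on the summand $Q$. Applying \eqref{pull} on each of the time intervals between $-\tau$ and $\tau$ gives
\[
(\fa_\tau Xu)(k,\xi)-X(\fa_{-\tau}u)(k,\xi)=-ig|k|^{1/2}h\int_{-\tau}^\tau e^{is|k|}\,\mathrm T[G_\xi(s)G_{\xi_1}(t_1)\cdots G_{\xi_n}(t_n)]u\,ds .
\]
Given $\hat v\in C_c^\infty((0,\omega_0))$, there is $f\in L^2(\R^3)$ with $g\int\overline{f(k)}|k|^{1/2+\mu}\hat\rho_2(k)e^{is|k|}dk=v(s)$. Put $\cR^f_\pm u=\int\overline{f(k)}(\cR_\pm u)(k,\cdot)dk$. Integrate the identity against $\bar f$, let $\tau\to\infty$, and integrate against the $v_j$. We obtain, in $L^2(d\xi;\F)$,
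\[
\cR_+^fT_n\psi_t-T_n\cR^f_-\psi_t=-i\hat\rho_1(\xi)\,T_{n+1}\psi_t ,
\]
where $T_{n+1}$ contains the additional pair $(\xi,v)$.

The second term on the left tends to zero by \eqref{RL}, and so does the first if $n=0$. If $n\ge1$, then $T_n\psi_t$ tends to zero by induction and is bounded in $\D$. It therefore tends to zero in $\D(\Lambda)$, and the first term vanishes again. Finally, $T_{n+1}\psi_t$ is locally Lipschitz in $\xi$, uniformly in $t$. So it tends to zero for every $\xi\in U$.

\medskip
\textbf{Step 2: nested commutators.} For $t_1\ge\dots\ge t_n$ consider
\begin{equation}\label{nested}
[\cdots[G_{\xi_1}(t_1),G_{\xi_2}(t_2)],\dots,G_{\xi_n}(t_n)] .
\end{equation}
We claim that it belongs to $\cM_{(0,n\omega_0)}$ if all $\xi_j\in U$. For $n=1$ this is Step 1.

Let $n\ge2$ and $V(t)=\sum_jz_jv_j(t)G_{\xi_j}(t)$ with $z\in\mathbb C^n$. Let $W(t)$ solve $i\dot W=VW$, $W(-\infty)=1$, and put $S=W(\infty)$. The Dyson series converge in norm, and
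\[
S^{-1}\partial_{z_1}S=-i\int v_1(t_1)W(t_1)^{-1}G_{\xi_1}(t_1)W(t_1)\,dt_1 .
\]
Compare the coefficients of $z_2\cdots z_n$. On the left we get a finite sum of bounded operators times operators $T_l$ with $l\ge1$. On the right we get $(-i)^n\int v_1(t_1)\cdots v_n(t_n)\,r(t_1,\dots,t_n)$. Here $r$ is the retarded product: it is zero unless $t_1$ is the latest time, and otherwise it is the nested commutator with the factors taken in decreasing order of time. By Step 1 and the density of tensor products,
\[
\int\phi(t_1,\dots,t_n)\,r(t_1,\dots,t_n)\psi_t\,dt_1\cdots dt_n\to0\qquad\text{whenever }\hat\phi\in C_c^\infty((0,\omega_0)^n).
\]

Let $\nu\in(0,n\omega_0)$ and $s=(t_1-t_2,\dots,t_1-t_n)$. We may take $\phi=v(t_1)u(-s)$, provided $\hat v$ is supported near $\nu$ and $\hat u$ in a small cube around $(\nu/n,\dots,\nu/n)$. Thus $\int u(-s)Z_t(s)ds\to0$, where
\[
Z_t(s)=\int v(t_1)\,r(t_1,t_1-s_2,\dots,t_1-s_n)\psi_t\,dt_1 .
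\]
The functions $Z_t$ are uniformly bounded and supported in the orthant $s_j\ge0$. They are equicontinuous in each sector in which the order of the $s_j$ is fixed.

Suppose that $Z_t(s^0)\not\to0$ at an interior point $s^0$ of a sector. Take scalar products with suitable unit vectors and pass to a subsequence. In the limit we obtain a bounded function $Z\ne0$, supported in the orthant, whose Fourier transform vanishes on a cube.

This is impossible. In one variable, the Fourier transform of a bounded function supported in a half-line is the boundary value of a function analytic in a half-plane. If it vanishes on an interval, it is zero by the reflection principle. Applying this to each variable in turn gives $Z=0$. Hence $Z_t(s)\to0$. A partition of unity in $\nu$ and continuity in the times prove the claim.

\medskip
\textbf{Step 3: all momenta and frequencies.} Let $U_m=U+\dots+U$ ($m$ terms). We show by induction on $\sum(m_j-1)$ that \eqref{nested} belongs to $\cM_{(0,\omega_0\sum m_j)}$ if $\xi_j\in U_{m_j}$. We may assume that the times are distinct.

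If $m_j\ge2$, write $\xi_j=\xi'+\xi''$ with $\xi'\in U_{m_j-1}$ and $\xi''\in U$. As these sets are open, we can arrange that $\xi'\cdot\xi''\ne0$. Put $A=G_{\xi'}(t_j)$ and $B=G_{\xi''}(t_j)$. By \eqref{comm}, $[\dot A,B]=2i\,\xi'\cdot\xi''G_{\xi_j}(t_j)$. For $j=1$ we use that $[\dot A,B]$ is the right derivative of $[A(\eps),B]$ at $\eps=0$. For $j\ge2$, let $X$ be the commutator of the first $j-1$ factors and use
\[
[X,[\dot A,B]]=\partial_\eps[[X,A(\eps)],B]\big|_{0^+}-\partial_\eps[[X,B],A(\eps)]\big|_{0^-} .
\]
In both cases the difference quotients involve only commutators with decreasing times, to which the induction hypothesis applies. This completes the induction.

Since $U_2$ contains a ball around $0$, every $\xi$ belongs to $U_{2m}$ for all large $m$. So \eqref{nested} belongs to $\cM$ for arbitrary $\xi_j\in\R^d$.

\medskip
\textbf{Step 4: from commutators to products.} Let $\mathcal N$ be the set of $X$ such that
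\[
[\cdots[X,G_{\eta_1}(s_1)],\dots,G_{\eta_l}(s_l)]\in\cM\qquad\text{for all }l\ge0,\ \eta_j\in\R^d,\ 0\ge s_1\ge\dots\ge s_l .
\]
By Step 3 it contains every $G_\xi$. It is stable under linear combinations, limits, $X\mapsto[X,G_\xi]$, and $X\mapsto X(s)$ for $s\ge0$. We show by induction on $n$ that it contains all products
\[
X=G_{\xi_1}(t_1)\cdots G_{\xi_n}(t_n),\qquad t_1\ge\dots\ge t_n\ge0 .
\]
It suffices to deduce that $XG_\xi\in\mathcal N$. We may assume $\xi_1\neq0$, since otherwise $XG_\xi$ has only $n$ factors.

By \eqref{comm} and Lemma \ref{est}(c), the norm of $(\partial_{t_1}X_Q+2i\,\xi_1\cdot Q\,X_Q)\Lambda^{-1}$ is bounded uniformly in $Q$, for bounded times. Let $\bar X\in\mathcal N$ be the average of $X$ as its first time varies over $[t_1,t_1+\delta]$. Integration over this interval gives
\begin{equation}\label{fast}
|\xi_1\cdot Q|\,\|\bar X_Q\Lambda^{-1}\|\le C_\delta .
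\end{equation}
Now $\mathcal N$ contains
\[
[[\bar X,G_\eta],G_{\xi-\eta}]=\bar XG_\xi+G_\xi\bar X-G_\eta\bar XG_{\xi-\eta}-G_{\xi-\eta}\bar XG_\eta .
\]
On the summand $Q$ the last two products are $\bar X_{Q-\xi+\eta}$ and $\bar X_{Q-\eta}$. They tend to zero by \eqref{fast} when $\eta=\tau\xi_1$ and $\tau\to\infty$. So $\mathcal N$ contains $\bar XG_\xi+G_\xi\bar X$. It also contains $[\bar X,G_\xi]$, and hence $\bar XG_\xi$. Letting $\delta\to0$ completes the induction.

\medskip
\textbf{Step 5: conclusion.} For $t_n=0$ the product above satisfies $X_P=e^{it_1H_Q}Y$, with $Y=e^{-is_1H_{Q_1}}\cdots e^{-is_{n-1}H_{Q_{n-1}}}$. The momenta $Q,Q_j$ and the times $s_j\ge0$ are arbitrary. This proves \eqref{nocool} for such $Y$. By Laplace transformation it holds for products of resolvents $(H_{Q_j}+1-i\eps)^{-1}$, and by norm limits for all $Y\in\fB+\mathbb C$.

For the last assertion, choose $\hat v=1/2\pi$ near the compact set $[\lambda_1,\lambda_2]-\operatorname{supp}\varphi\subset(0,\infty)$. Then $\varphi(H_Q)$ applied to the integral in \eqref{nocool} equals $\varphi(H_Q)Y\psi_t$.
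\end{proof}

\subsection{Separating finitely many modes}\label{s:modes}
In the variables $(\omega,\xi)$, cut $\Delta_n=[2^{-n},2^n)\times[-2^n,2^n)^d$ into cubes $C$ of side $4^{-n}$. Let $(\tilde\omega,\tilde\xi)$ equal the center of $C$ on each cube, and $(\omega,\xi)$ outside $\Delta_n$. Let $\tilde h=\one_{\Delta_n}h$. Define $\tHf$, $\tPf$ and $\tilde H_Q$ by substituting these functions in $\Hf$, $\Pf$ and $H_Q$, keeping the constant $E_g$. Below, $\eps_n$ denotes quantities that tend to zero as $n\to\infty$, uniformly in $Q$ and $t$.

We have $|\tHf-\Hf|+|\tPf-\Pf|\le\eps_n\Hf$ and $\|\tilde h-h\|_\omega\le\eps_n$. Hence
\begin{equation}\label{form}
|\la u,(\tilde H_Q-H_Q)u'\ra|\le\eps_n\|u\|_Q\|u'\|_Q,\qquad\|u\|_Q=\|(1+\Hf+|Q-\Pf|)u\| ,
\end{equation}
in the sense of forms. The norm $\|\cdot\|_Q$ is uniformly equivalent to its analogue with tildes, and so it is dominated by the graph norms of both operators. Thus $\tilde H_Q\to H_Q$ in the norm resolvent sense, uniformly in $Q$. In particular $\tilde H_Q\ge-\eps_n$.

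Fix $f$ with $\|f\|_\omega<\infty$. It is needed only in Section \ref{s:return}, and elsewhere we take $f=0$. Let $\fk_n$ be the span of the functions $\one_Ch$ and $\one_Cf$, and let $\Pi_n$ be the orthogonal projection onto $\fk_n$. These projections have finite rank, increase with $n$, and satisfy $(1-\Pi_n)\Pi_{\rm c}\to0$ strongly. Also $\Pi_n$ commutes with $\tilde\omega$ and $\tilde\xi$. Therefore, on $\F=\F(\fk_n)\otimes\F(\fk_n^\perp)$,
\begin{equation}\label{split}
\tilde H_Q=\tilde H^{\rm loc}_{Q-P^\perp}+H^\perp,\qquad H^\perp=\dG(\tilde\omega(1-\Pi_n)),\quad P^\perp=\dG(\tilde\xi(1-\Pi_n)).
\end{equation}
Here $\tilde H^{\rm loc}_Q\ge-\eps_n$ is the restriction of $\tilde H_Q$ to $\F(\fk_n)\subset\F$.

Let $\psi\in\D$. We have $\la\psi_t,H^\perp\psi_t\ra=\|(1-\Pi_n)\fa\psi_t\|^2+\eps_n$. In \eqref{cloud}, $\Pi_ne^{-itL}\cR_\pm\psi\to0$ by \eqref{RL}, while $\|(1-\Pi_n)\Pi_{\rm c}\mathcal C\Lambda^{-1}\|\le\eps_n$ by Lemma \ref{rad}. So
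\begin{equation}\label{far}
\limsup_{t\to\pm\infty}\big|\la\psi_t,H^\perp\psi_t\ra-\|\cR_\pm\psi\|^2\big|\le\eps_n .
\end{equation}

\begin{lemma}\label{swap}
If $\psi=\one_{[\lambda_1,\lambda_2]}(H_P)\psi$ and $0\le\lambda<\lambda_1$, then $\limsup_{|t|\to\infty}\|\one_{[0,\lambda]}(H^\perp)\psi_t\|\le\eps_n$.
\end{lemma}

\begin{proof}
Choose $\delta>0$ and $\varphi\in C_c((-\infty,\lambda_1))$ with $0\le\varphi\le1$ and $\varphi=1$ on $[-\delta,\lambda+\delta]$. By Lemma \ref{PF}(a), which is independent of this section, $\one_{[0,\delta/2]}(H_0)\Omega\neq0$. Norm resolvent continuity gives $c,r>0$ such that $\|\one_{[-\delta,\delta]}(\tilde H_Q)\Omega\|\ge c$ for $|Q|\le r$ and large $n$.

Take $\chi\in C_c^\infty(\{|Q|<r\})$ with $\|\chi\|_2=1$. For $u\in\Omega\otimes\F(\fk_n^\perp)$, \eqref{split} gives
\[
\int\|\varphi(\tilde H_Q)\chi(Q-\tPf)u\|^2dQ\ge c^2\|\one_{[0,\lambda]}(\tHf)u\|^2 .
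\]
We have $\|\varphi(\tilde H_Q)-\varphi(H_Q)\|\le\eps_n$ and $\|\chi(\cdot-x)-\chi(\cdot-y)\|_2\le C|x-y|$. Removing the tildes on the left, we find
\begin{equation}\label{sw}
\|\one_{[0,\lambda]}(\tHf)u\|^2\le C\int\|\varphi(H_Q)\chi(Q-\Pf)u\|^2dQ+\eps_n\|(1+\tHf)u\|^2 .
\end{equation}

Let $|\mathbf m\ra$ be the occupation number basis of $\F(\fk_n)$ for the modes $\one_Ch$, and put $\Theta_{\mathbf m}=|\Omega\ra\la\mathbf m|\otimes1$. Vectors of bounded field energy contain boundedly many bosons in $\fk_n$. On them, $\Theta_{\mathbf m}$ coincides with a polynomial in the creation and annihilation operators of these modes. By Lemma \ref{alg}, $\chi(Q-\Pf)\Theta_{\mathbf m}\chi'(\Hf,\Pf)\in\fB$ for every $\chi'\in C_c$. The vectors $\chi'(\Hf,\Pf)\psi_t$ approximate $\psi_t$ uniformly in $t$. So Proposition \ref{cool} shows that the integrand in \eqref{sw}, with $u=\Theta_{\mathbf m}\psi_t$, tends to zero for each $Q$. The integral also tends to zero, because $\||\Pf|\Theta_{\mathbf m}\psi_t\|$ is bounded in $t$.

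Finally, sum \eqref{sw} over $\mathbf m$, using $\tHf\Theta_{\mathbf m}=\Theta_{\mathbf m}H^\perp$ and $\sum\Theta_{\mathbf m}^*\Theta_{\mathbf m}=1$. The terms with large $|\mathbf m|$ are negligible uniformly in $t$, since $\dG(\Pi_n)\le2^n\Hf$. The errors add up to at most $\eps_n\|(1+\tHf)\psi_t\|^2$.
\end{proof}

\subsection{The energy identity}
By \eqref{split} and \eqref{form}, $\la\psi_t,H^\perp\psi_t\ra\le\la\psi,H_P\psi\ra+\eps_n$. With \eqref{far} this gives $\|\cR_\pm\psi\|^2\le\la\psi,H_P\psi\ra$.

Conversely, Lemma \ref{swap} and \eqref{far} give $\|\cR_\pm\psi\|^2\ge\lambda_1\|\psi\|^2$ when $\psi=\one_{[\lambda_1,\lambda_2]}(H_P)\psi$. The operators $\cR_\pm$ intertwine bounded Borel functions of $H_P$ and $L$, so they map disjoint spectral subspaces to orthogonal ones. Decomposing $\psi$ along short energy intervals proves \eqref{energy}.

The operator $L$ is purely absolutely continuous, since $|k|$ is. If $N\subset(0,\infty)$ is a bounded Borel set of measure zero, then $\cR_+\one_N(H_P)\psi=\one_N(L)\cR_+\psi=0$. By \eqref{energy}, $\one_N(H_P)\psi=0$. Together with $\sigma(H_P)=[0,\infty)$, this proves (i). \qed

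\section{Proof of (ii): Existence and absence of a ground state}\label{s:gs}

\subsection{Preliminaries}
Realize $\F$ as the $L^2$ space of the Gaussian probability measure associated with the conjugation $f(k,\xi)\mapsto\overline{f(k,-\xi)}$, so that $\Omega=1$. Let $b$ be Brownian motion in $\R^d$ with generator $\Delta$, started at $0$. Let $\phi_t$ be the free Euclidean field seen from $b_t$. The Feynman--Kac formula reads
\begin{equation}\label{FK}
\la u,e^{-TH(Q)}u'\ra=\E\Big[\overline{u(\phi_0)}\,u'(\phi_T)\,e^{iQ\cdot b_T}e^{-g\int_0^T\phi_t(h)dt}\Big].
\end{equation}
It follows from Trotter's formula and $e^{-t(Q-\Pf)^2}=\E e^{i(Q-\Pf)\cdot b_t}$; see \cite[Chapter 6]{LHB}. For a product of such semigroups there is one phase factor for each time interval. Integrating out the field gives $\la\Omega,e^{-TH(Q)}\Omega\ra=\E[e^{iQ\cdot b_T}e^{A_T}]$, where
\[
A_T=\iint_{0<s<t<T}J(t-s)\,w(b_t-b_s)\,ds\,dt,
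\]
\[
w(x)=\int\hat\rho_1(\xi)^2e^{i\xi\cdot x}d\xi,\qquad J(t)=g^2\int|k|^{2\mu}\hat\rho_2(k)^2e^{-t|k|}dk .
\]
The function $J(t)$ is bounded above and below by multiples of $g^2(1+t)^{-\alpha}$, with $\alpha=3+2\mu>1$. Let $\nu$ be the spectral measure of $H_0=H(0)-E_g$ in the state $\Omega$, and put $Z_T=\E e^{A_T}$ and $\zeta_T=e^{TE_g}Z_T=\int e^{-T\lambda}d\nu(\lambda)$.

\begin{lemma}\label{PF}
\emph{(a)} $0\in\operatorname{supp}\nu$. Hence $\zeta_T^{1/T}\to1$ and $\zeta_{T+s}/\zeta_T\to1$ as $T\to\infty$.

\emph{(b)} $H(P)$ has no ground state if $P\ne0$, and $H(0)$ has at most one.

\emph{(c)} $Z_T^2/Z_{2T}\to\nu(\{0\})$, and $H(0)$ has a ground state if and only if this limit is positive.
\end{lemma}

\begin{proof}
If $\mathcal T\ge0$ is bounded and preserves positivity, then $\la u,\mathcal T^nu\ra\le\|u\|_\infty^2\la\Omega,\mathcal T^n\Omega\ra$. Since bounded functions are dense,
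\begin{equation}\label{root}
\|\mathcal T\|=\lim_n\la\Omega,\mathcal T^n\Omega\ra^{1/n}.
\end{equation}
For $\mathcal T=e^{-H_0}$ this gives (a).

The operator $e^{-TH_0^{\rm fr}}$ has the simple top eigenvector $\Omega=1$, so it improves positivity \cite[Theorem XIII.44]{RS}. By \eqref{FK}, so does $e^{-TH_0}$. A ground state of $H(0)$ is therefore unique and can be chosen strictly positive.

If $u$ is a normalized ground state of $H(P)$, then $1=\la u,e^{-TH_P}u\ra\le\la|u|,e^{-TH_0}|u|\ra\le1$. So $|u|$ is a ground state of $H(0)$. Equality forces $\overline{\sigma(\phi_0)}\sigma(\phi_T)e^{iP\cdot b_T}=1$ almost surely, where $\sigma=u/|u|$. Taking the expectation gives $\la\sigma,e^{-TH_P^{\rm fr}}\sigma\ra=1$. Hence $H_P^{\rm fr}\sigma=0$, which implies $P=0$. This proves (b).

By positivity, a ground state exists exactly when $\nu(\{0\})>0$, and then $\zeta_T^2/\zeta_{2T}\to\nu(\{0\})$. Otherwise we use $\zeta_T^2\le2\nu([0,\eps])\zeta_{2T}+2e^{-2T\eps}$ and (a) to see that the ratio tends to zero.
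\end{proof}

Call a functional of $b$ \emph{ferromagnetic} if it has the form $\int\cos\ell(b)\,d\pi(\ell)$, with $\pi$ a finite positive measure on linear functionals $\ell(b)=\sum\xi_j\cdot b_{t_j}$. We order functionals by saying that $A'$ is larger than $A$ if $A'-A$ is ferromagnetic. Write $\la X\ra_A=\E[Xe^A]/\E e^A$.

\begin{lemma}[Ginibre]\label{gin}
For ferromagnetic $A$ and $B$, both $\la B\ra_A$ and $\la e^B\ra_A$ are nondecreasing in $A$ and in $B$.
\end{lemma}

\begin{proof}
Products of cosines are ferromagnetic, so $\la B\ra_A\ge0$. Let $b'$ be an independent copy of $b$. Then $b^\pm=(b\pm b')/2$ are independent and identically distributed, and
\[
\cos\ell(b)+\cos\ell(b')=2\cos\ell(b^+)\cos\ell(b^-),\qquad\cos\ell(b)-\cos\ell(b')=-2\sin\ell(b^+)\sin\ell(b^-).
\]
Expanding $e^{A(b)+A(b')}$ writes the covariance of two cosines as an integral of squares. So $\la B\ra_A$ increases with $A$. Finally, $\log\la e^B\ra_A=\int_0^1\la B\ra_{A+\lambda B}d\lambda$.
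\end{proof}

Let $B_T$ be the part of $A_{2T}$ in which $s<T<t$. Then
\begin{equation}\label{ratio}
Z_{2T}/Z_T^2=\la e^{B_T}\ra_{A_{2T}-B_T},
\end{equation}
which is nondecreasing in $|g|$. With Lemma \ref{PF} and part (i), this proves the first two sentences of (ii). It remains to locate $g_c$.

\subsection{Existence of a ground state}
Put $\tau(s)=\sup_Q\|\int\hat\rho_1(\xi)^2e^{-sH_{Q-\xi}}d\xi\|$.

\begin{proposition}\label{heat}
Under the hypotheses of Theorem \ref{main}\emph{(iv)},
\begin{equation}\label{star}
\int_0^\infty sJ(s)\tau(s)\,ds<\infty ,
\end{equation}
and $H(0)$ has a ground state.
\end{proposition}

\begin{proof}
Let $0<s<t<2T$. By Lemma \ref{gin}, $\la w(b_t-b_s)\ra_{A_{2T}}$ increases when the time interval is enlarged to $[s-S,t+S]$ with $S$ large. By \eqref{FK} it is then at most $\tau(t-s)\zeta_{2S}/\zeta_{2S+t-s}$, which tends to $\tau(t-s)$. Hence
\[
\log(Z_{2T}/Z_T^2)\le\la B_T\ra_{A_{2T}}\le\int_0^\infty sJ(s)\tau(s)\,ds,
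\]
and \eqref{star} implies that a ground state exists. For $\mu>-\frac12$, \eqref{star} holds because $\tau\le w(0)$ and $\alpha>2$. In the other cases fix $\gamma$ with $0\le2-\alpha<\gamma<\min(1,d/2)$.

\medskip
\textbf{Step 1: reduction.} Choose $\varrho(\xi)=C(1+\xi^2)^{-d-2}\ge\hat\rho_1(\xi)^2$. Mark with a star the objects obtained on replacing $\hat\rho_1^2$ by $\varrho$, with $E_g^*=\inf\sigma(H^*(0))$. Formula \eqref{FK} and Lemma \ref{PF}(a) remain valid, and \eqref{FK} gives $H^*(Q)\ge E_g^*$. The function $w^*$ is positive and integrable, with bounded second derivatives.

Write $\mathbf E_T[X]=e^{TE_g^*}\E[Xe^{A_T^*}]$. Let $\mathcal V$ be the set of potentials generated by a past path,
\[
V(t,x)=\int_r^0J(t-s)w^*(x-y_s)\,ds\qquad(r\le0,\ y\text{ measurable}),
\]
and abbreviate $\int_s^tV(u,b_u)du$ by $\int_s^tV$. Put $\bar J(t)=\int_t^\infty J$ and
\[
K_0(T)=\sup_x\mathbf E_T[w^*(b_T-x)],\qquad K(T)=\sup_{x,\,V\in\mathcal V}\mathbf E_T\big[w^*(b_T-x)e^{\int_0^TV}\big].
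\]
If we condition on the path up to time $t$, then after a translation the rest of the path is subject to a potential in $\mathcal V$.

We claim that $\tau\le K$. By \eqref{FK} and $w^*>0$, $\tau(s)$ is at most the norm of the positivity preserving operator $\mathcal T=\int\varrho(\xi)e^{-sH_\xi}d\xi$. Let $X=\prod_{j=1}^nw^*(b_{js}-b_{(j-1)s})$, which is ferromagnetic. Lemma \ref{gin} and successive conditioning give
\[
\la\Omega,\mathcal T^n\Omega\ra=\zeta_{ns}\la X\ra_{A_{ns}}\le\la X\ra_{A^*_{ns}}\le K(s)^n/\zeta^*_{ns}.
\]
The claim follows from \eqref{root}.

\medskip
\textbf{Step 2: an infrared bound.} Expand the exponential in $\E[e^{i\xi\cdot b_T}e^{A_T^*}]$. In each term, the union of the intervals $[s,t]$ consists of connected components separated by gaps, and the expectation factorizes accordingly. A gap of length $t$ contributes $e^{-t\xi^2}$. The total contribution $I_t(\xi)$ of the components of length $t$ satisfies $|I_t(\xi)|\le I_t(0)$, because $w^*>0$. For $\eps>0$ and $z=\eps-E_g^*$ we obtain
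\[
\int_0^\infty e^{-\eps T}\mathbf E_T[e^{i\xi\cdot b_T}]dT=\sum_{l\ge0}\frac{\hat I(\xi)^l}{(z+\xi^2)^{l+1}},\qquad\hat I(\xi)=\int_0^\infty e^{-zt}I_t(\xi)dt .
\]
At $\xi=0$ all terms are nonnegative and the left side is at most $1/\eps$, so $z-\hat I(0)\ge\eps$. For general $\xi$ the sum is therefore at most $1/(\eps+\xi^2)$.

The function $\mathbf E_T[e^{i\xi\cdot b_T}]=\la\Omega,e^{-TH_\xi^*}\Omega\ra$ is positive and nonincreasing in $T$. Taking $\eps=1/T$ bounds it by $e/(1+T\xi^2)$. Integrating against $\varrho$ gives
\begin{equation}\label{K0}
K_0(T)\le C(1+T)^{-\gamma},\qquad\text{with $C$ independent of }g.
\end{equation}

\medskip
\textbf{Step 3: small coupling.} Insert $e^{\int_0^TV}=1+\int_0^TV(t,b_t)e^{\int_t^TV}dt$ in the definition of $K$, and condition at time $t$. This gives
\[
K(T)\le K_0(T)+\int_0^T\bar J(t)K_0(t)K(T-t)\,dt .
\]
Here $\bar J(t)K_0(t)\le Cg^2(1+t)^{1-\alpha-\gamma}$, with $\alpha+\gamma-1>1$. Its convolution with $(1+t)^{-\gamma}$ is at most $Cg^2(1+T)^{-\gamma}$. As $K$ is locally bounded, for small $|g|$ we get $K(T)\le C(1+T)^{-\gamma}$. This implies \eqref{star}.

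\medskip
\textbf{Step 4: $\mu=-\frac12$ and arbitrary coupling.} Now $\alpha=2$. Let $\theta(u)$ be the supremum of $\la w^*(b_u-x)\ra_S$ over $x$ and over all functionals $S=A_T^*+\lambda\int_0^TV$ with $T\ge u$, $0\le\lambda\le2$ and $V\in\mathcal V$. We show that $\theta(u)\to0$ as $u\to\infty$.

For every $\delta>0$ there is a real $\chi\in C_c^\infty(\R)$ with $\chi(0)=1$ and
\[
\int\chi'^2+\iint\frac{(\chi(s)-\chi(t))^2}{(s-t)^2}\,ds\,dt\le\delta .
\]
Indeed, it suffices to approximate $|\log\eps|^{-1}\int_\eps^1\cos(sy)\,dy/y$ in $H^1(\R)$, with $\eps$ small. For large $u$, the translate $\chi_u=\chi(\cdot-u)$ is supported in $(0,\infty)$. The bounds on $J$ and $\nabla^2w^*$ give, for $a\in\R^d$,
\[
S(b+a\chi_u)+S(b-a\chi_u)\ge2S(b)-C\delta|a|^2 .
\]
The product of the Cameron--Martin densities of the two shifts is at least $e^{-\delta|a|^2/2}$. The inequality between the arithmetic and geometric means then yields
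\[
\la w^*(b_u-x)\ra_S\le\tfrac12e^{C\delta|a|^2}\la w^*(b_u-x+a)+w^*(b_u-x-a)\ra_S .
\]
Averaging over $|a|\le\delta^{-1/2}$ gives $\theta(u)\le C\delta^{d/2}$ for large $u$.

Differentiating the logarithm with respect to $\lambda$, we find
\[
\mathbf E_T\big[e^{2\int_0^TV}\big]\le\exp\Big(2\int_0^T\bar J(u)\theta(u)du\Big)\le C(1+T)^{\gamma/2},
\]
since $\bar J(u)\le C/(1+u)$. By the Cauchy--Schwarz inequality and \eqref{K0}, $K(T)\le C(1+T)^{-\gamma/4}$. This implies \eqref{star}.
\end{proof}

\subsection{Absence of a ground state}
If $\hat\rho_1(0)\ne0$, then $\E w(b_t)\ge ct^{-d/2}$ for $t\ge1$. By \eqref{ratio}, Lemma \ref{gin} and Jensen's inequality,
\[
\log(Z_{2T}/Z_T^2)\ge\E B_T\ge cg^2\int_1^Tt^{1-\alpha-d/2}dt .
\]
This diverges when $\mu\le-\frac12-\frac d4$, and then $g_c=0$. The next proposition completes the proof of (ii).

\begin{proposition}
If $\mu<-\frac12$, then $g_c<\infty$.
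\end{proposition}

\begin{proof}
We have $1<\alpha<2$, and we may normalize $w(0)=1$. The unit vectors $e(x)=e^{i\xi\cdot x}$ of $L^2(\hat\rho_1^2d\xi)$ depend Lipschitz continuously on $x$ and satisfy $\la e(x),e(y)\ra=w(x-y)$. For a dyadic interval $I$ put $M_I=|I|^{-1}\int_Ie(b_t)dt$. With $\beta_j=\beta2^{(2-\alpha)j}$, define the hierarchical functional
\[
D_n=\sum_{j=0}^n\beta_j\sum_{I\subset[0,2^n],\,|I|=2^j}\|M_I\|^2,\qquad0\le D_n\le C\beta2^n .
\]
Its pair coupling is at most $C\beta(1+t-s)^{-\alpha}$. So $A_{2^n}$ is larger than $D_n$ in the order of Lemma \ref{gin} if $\beta=cg^2$ with $c$ small.

Let $M=M_{[0,2^n]}$ and $m_n=\la\|M\|^2\ra_{D_n}$. Since $\|M\|^2$ has essential supremum $1$, $m_0\to1$ as $\beta\to\infty$. For $n\ge1$, let $\la\cdot\ra'$ be the expectation associated with $D_n-\beta_n\|M\|^2$. By convexity,
\begin{equation}\label{conv}
\beta_nm_n\ge\log\la e^{\beta_n\|M\|^2}\ra' .
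\end{equation}
Place the spatial origin at the point $b_{2^{n-1}}$. Under $\la\cdot\ra'$, the averages $M_1,M_2$ over the two halves of $[0,2^n]$ are independent and, by time reversal, identically distributed. Moreover $\la\|M_1\|^2\ra'=m_{n-1}$ and
\[
\|M\|^2=\tfrac12\|M_1\|^2+\tfrac12\|M_2\|^2-\tfrac14\|M_1-M_2\|^2 .
\]

Let $\mathcal G$ be the event that the first half of the path stays within distance $R=C\sqrt\beta\,2^n$ of the origin. For large $C$ and $\beta$, the bound on $D_n$ and the Gaussian tail of $\sup|b|$ show that $\mathcal G$ fails with probability at most $e^{-\beta2^n}\le1/\beta_n$.

On $\mathcal G$, $M_1$ is an average of vectors $e(x)$ with $|x|\le R$. The mean of $l$ independent samples from this average has mean square error at most $1/l$. Take $l=\lceil4/\eps^2\rceil$ and round the sample points to a grid of mesh $c\eps$. This shows that the possible values of $M_1$ can be divided into $N\le(CR/\eps)^{dl}$ cells of diameter at most $2\eps$.

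Keep only the configurations in which both halves stay within distance $R$ and $M_1,M_2$ lie in the same cell. The Cauchy--Schwarz and Jensen inequalities give
\[
\la e^{\beta_n\|M\|^2}\ra'\ge e^{-\beta_n\eps^2}N^{-1}\big(\la\one_{\mathcal G}\,e^{\beta_n\|M_1\|^2/2}\ra'\big)^2\ge c\,e^{-\beta_n\eps^2}N^{-1}e^{\beta_nm_{n-1}} .
\]
Choose $\eps=\beta_n^{-1/4}$. Since $R$ is bounded by a power of $\beta_n$, \eqref{conv} yields
\[
m_n\ge\beta_n^{-1}\log\la e^{\beta_n\|M\|^2}\ra'\ge m_{n-1}-C\beta_n^{-1/2}\log\beta_n .
\]
For large $\beta$ the errors have a small sum, and the middle term is at least $\frac34$ for all $n$.

Finally, $\|M\|^2\le\frac12+\frac12\la M_1,M_2\ra$, and $\frac12\beta_n\la M_1,M_2\ra$ is the part of $D_n$ that couples the two halves. By \eqref{ratio} and Lemma \ref{gin}, with $T=2^{n-1}$,
\[
Z_{2T}/Z_T^2\ge\la e^{\beta_n\la M_1,M_2\ra/2}\ra'\ge e^{\beta_n/4}\to\infty .
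\]
By Lemma \ref{PF}(c) there is no ground state.
\end{proof}

\section{Proof of (iii) and (iv): Long-time behaviour}\label{s:dyn}

\subsection{Slowing down of the particle}
For $\eta\in\R^d$ put $y_t(s)=\la\psi_t,e^{isH_{P+\eta}}\psi_{t+s}\ra$. Then $|y_t|\le1$, the derivative $y_t'$ is bounded and Lipschitz uniformly in $t$, and
\[
y_t(0)=1,\qquad y_t'(0)=i(2\eta\cdot\la\psi_t,p\psi_t\ra+\eta^2).
\]
Consider a sequence $|t_j|\to\infty$ along which $\la\psi_t,p\psi_t\ra$ tends to some $p_\infty$. A subsequence of $y_{t_j}$ converges locally in $C^1$ to a function $y$. By \eqref{nocool} with $Y=1$, $y$ contains only frequencies $e^{is\lambda}$ with $\lambda\ge0$. It thus extends to a bounded analytic function in the upper half-plane. Poisson's formula for $1-\operatorname{Re}y(i\sigma)$, divided by $\sigma\downarrow0$, gives
\[
\frac1\pi\int_\R\frac{1-\operatorname{Re}y(s)}{s^2}\,ds=\operatorname{Im}y'(0)=2\eta\cdot p_\infty+\eta^2 .
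\]
The left side is nonnegative for every $\eta$, so $p_\infty=0$. This is the first assertion of (iii). It also follows that
\[
\limsup_{|t|\to\infty}\int_{-T}^T\frac{1-\operatorname{Re}y_t(s)}{s^2}\,ds\le\pi\eta^2 .
\]

Let $X(t,t')=\int_t^{t'}e^{irH_P}p\psi_r\,dr$. By Duhamel's formula and Lemma \ref{est}(b), uniformly in $t$ and $|s|\le T$,
\[
1-\operatorname{Re}y_t(s)=\tfrac12\|e^{isH_{P+\eta}}\psi_{t+s}-\psi_t\|^2=2\|\eta\cdot X(t,t+s)\|^2+O(s^2|\eta|^3).
\]
Dividing by $\eta^2$ and letting $\eta\to0$ gives $\limsup_t\int_{-T}^T\|X(t,t+s)\|^2ds\le CT^2$, with $C$ independent of $T$. Now average the identity $X(t,t+T)=X(t,t+s)+X(t+s,t+T)$ over $s\in[0,T]$. We get $\limsup_t\|X(t,t+T)\|\le C\sqrt T$. Hence $\limsup_t\|X(0,t)\|/|t|\le C/\sqrt T$ for every $T$, which proves (iii). \qed

\subsection{Return to the ground state}\label{s:return}
We use the notation of Section \ref{s:modes}, with the function $f$ of (iv). Let $\Psi_{n,t}$ be $\psi_t$ regarded as a vector of $\F(\fk_n)\otimes\F(\fk_n^\perp)\subset\F\otimes\F(\fk_n^\perp)$. Let $\mathbf Q=P-P^\perp$, which acts on the second factor. Operators $A_Q$ on the first factor then define an operator $A_{\mathbf Q}$ by the spectral theorem.

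By \eqref{split}, \eqref{far} and \eqref{energy}, the expectation of $\tilde H^{\rm loc}_{\mathbf Q}$ in $\psi_t$ is at most $\eps_n$ for large $|t|$. By \eqref{form},
\[
\limsup_{|t|\to\infty}\|H_{\mathbf Q}^{1/2}\Psi_{n,t}\|\le\eps_n .
\]
We use this as follows. Suppose that for every $\delta>0$ there is $C_\delta$ such that
\begin{equation}\label{prin}
\|A_Qu\|\le(c+\delta)\|u\|+C_\delta\|H_Q^{1/2}u\|\qquad\text{for all }Q,u.
\end{equation}
Then $\limsup_n\limsup_t\|A_{\mathbf Q}\Psi_{n,t}\|\le c$.

\medskip
\textbf{Step 1: tightness.} Define $\mathcal S_Q:\F\to\mathcal K$ by $(\mathcal S_Qu)(k,\xi)=-gh(k,\xi)(H_{Q-\xi}+|k|)^{-1}u$. Write $\lambda^{-2}=\int_0^\infty se^{-s\lambda}ds$. By \eqref{star} and dominated convergence, $\sup_Q\|\one_{|k|<\eps}\mathcal S_Q\|\to0$ as $\eps\to0$. The part of $\mathcal S_Q$ with $|k|\ge\eps$ and $|k|+|\xi|$ large is small too. On the remaining compact region, the resolvent is norm continuous in $(\omega,\xi)$ uniformly in $Q$, so it can be approximated by step functions. Hence
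\[
c_j:=\sup_Q\|(1-\Pi_j)\mathcal S_Q\|\to0 .
\]
Let $l\ge j$ and $Au=(\Pi_l-\Pi_j)\,\omega^{-1/2}\fa u$, so that $\|Au\|^2=\la u,\dG(\Pi_l-\Pi_j)u\ra$. If $u=\one_{[0,\delta]}(H_Q)u$, the pull-through formula gives
\[
\|Au-(\Pi_l-\Pi_j)\mathcal S_Qu\|\le C_l\|\fa H_Qu\|\le C_l'\delta\|u\|.
\]
On the orthogonal complement, $\|Au\|\le C_{l,\delta}\|H_Q^{1/2}u\|$. So \eqref{prin} holds with $c=c_j$. As $\|A\Psi_{n,t}\|$ does not depend on $n\ge l$, we conclude that $\limsup_t\la\psi_t,\dG(\Pi_l-\Pi_j)\psi_t\ra\le c_j^2$.

Let $\mathsf P$ be the finite rank projection onto the vectors of $\F(\fk_j)$ with at most $N$ bosons. Since $\dG(\Pi_j)\le2^j\Hf$, for all $n\ge j$ we have
\begin{equation}\label{tight}
\limsup_t\|(1-\mathsf P)\Psi_{n,t}\|^2\le c_j^2+C2^j/N .
\end{equation}

\medskip
\textbf{Step 2: identification of the limit.} For $r>0$ let $\mathsf E_Q=\one_{|Q|<r}|\psi_{\rm gs}\ra\la\psi_{\rm gs}|$. We claim that $A_Q=\mathsf P(1-\mathsf E_Q)$ satisfies \eqref{prin} with $c=0$.

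Otherwise there are momenta $Q_i$ and unit vectors $u_i\rightharpoonup u$ such that $\|H_{Q_i}^{1/2}u_i\|\to0$ and $\|A_{Q_i}u_i\|\ge\delta$. If $|Q_i|\to\infty$, then $u=0$, because $\||Q_i-\Pf|u_i\|$ is bounded. If $Q_i\to Q$, then $u\in\ker H_Q$. By (ii), either $u=0$, or $Q=0$ and $u\in\mathbb C\psi_{\rm gs}$. In all cases $A_{Q_i}u_i\to0$ because $\mathsf P$ is compact, a contradiction.

Now $\|\mathsf E_{\mathbf Q}\Psi\|\ge\|\mathsf P\Psi\|-\|\mathsf P(1-\mathsf E_{\mathbf Q})\Psi\|$, and the right side of \eqref{tight} can be made arbitrarily small. Since $\mathsf E_{\mathbf Q}$ is a projection,
\[
\lim_n\limsup_{|t|\to\infty}\|(1-\mathsf E_{\mathbf Q})\Psi_{n,t}\|=0\qquad\text{for every }r>0 .
\]
Put $f_n=\one_{\Delta_n}f\in\fk_n$. Using $\|f-f_n\|_\omega\le\eps_n$ and $|\tPf-\Pf|\le\eps_n\Hf$, we have
\[
\la\psi_t,F(p)e^{i\Phi(f)}\psi_t\ra=\la\Psi_{n,t},F(\mathbf Q-\Pf\otimes1)(e^{i\Phi(f_n)}\otimes1)\Psi_{n,t}\ra+\eps_n .
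\]
Replace $\Psi_{n,t}$ by $\mathsf E_{\mathbf Q}\Psi_{n,t}$, and let $|t|\to\infty$, then $n\to\infty$, then $r\to0$. This proves (iv). \qed

\appendix

\section{Estimates of operators in Fock space}

\begin{lemma}\label{est}
\emph{(a)} $\|(1+H_Q^{\rm fr})u\|\le C\|(1+H_Q)u\|$ uniformly in $Q$. The group $e^{-itH_Q}$ is bounded on $\D(\Lambda)$ and on $\D$, uniformly for $t\in\R$ and $Q$ in bounded sets.

\emph{(b)} For $Q,Q'$ in a bounded set, $\|(e^{-itH_Q}-e^{-itH_{Q'}})u\|\le C|t||Q-Q'|\|\Lambda u\|$.

\emph{(c)} $\|\Lambda e^{-itH_Q}u\|\le e^{C|t|}\|\Lambda u\|$, with $C$ independent of $Q$.

\emph{(d)} For $x\in\R^d$, $\Phi(e^{ix\cdot\xi}h)$ is bounded from $\D$ to $\D(\Lambda)$.

\emph{(e)} For $u\in\D(\Lambda)$,
\begin{equation}\label{pull}
(e^{itL_Q}\fa e^{-itH_Q}u-\fa u)(k,\xi)=-ig|k|^{1/2}h(k,\xi)\int_0^te^{is|k|}e^{isH_{Q-\xi}}e^{-isH_Q}u\,ds .
\end{equation}
\end{lemma}

\begin{proof}
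We use the standard bound $\|a^\sharp(f)u\|\le\|f\|_\omega\|(\Hf+1)^{1/2}u\|$. Part (a) follows from the Kato--Rellich theorem and interpolation. Part (b) follows from Duhamel's formula, as $H_Q-H_{Q'}$ is of first order in $\Pf$.

The commutators of $\Phi(h)$ with $\Hf$ and $\Pf$ are $\Hf^{1/2}$-bounded. Hence the form $[H_Q,\Lambda^2]=g[\Phi(h),\Lambda^2]$ is bounded by $C\|\Lambda u\|^2$, and Gronwall's lemma gives (c). Commuting $\fa$ and $\Pf$ through the field operator gives (d). Part (e) is the integrated form of the pull-through formula $a(k,\xi)H_Q=(H_{Q-\xi}+|k|)a(k,\xi)+gh(k,\xi)$.
\end{proof}

\section{The algebra generated by the fiber resolvents}

\begin{lemma}\label{alg}
Let $\chi\in C_c([0,\infty)\times\R^d)$. Let $M$ be a polynomial in operators $a^\sharp(\one_Ch)$, where the sets $C$ are bounded cubes in the variables $(\omega,\xi)$, at positive distance from $\omega=0$. Then $M\chi(\Hf,\Pf)\in\fB$. Moreover, multiplication by a bounded continuous function of $(\Hf,\Pf)$ maps $\fB$ into itself.
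\end{lemma}

\begin{proof}
Call an operator a multiplier if left and right multiplication by it preserve $\fB$. All the $H_Q$ have the same domain, so $n(H_Q+n)^{-1}$ is an approximate unit of $\fB$ for each $Q$. Bounded continuous functions of $H_Q$ are therefore multipliers.

We have $\eps H_{x/2\eps}=\eps H_0-x\cdot\Pf+x^2/4\eps$. By Duhamel's formula, $e^{ix^2/4\eps}e^{-i\eps H_{x/2\eps}}$ differs from $e^{ix\cdot\Pf}$ by $O(\eps)$ as an operator from $\D$ to $\F$. Hence $e^{ix\cdot\Pf}$ is a multiplier.

Let $c>0$ and $R=(H_Q+c)^{-1}$. Put
\[
H^x=e^{ix\cdot\Pf}H_Qe^{-ix\cdot\Pf}=H_Q+g\Phi_x,\qquad\Phi_x=\Phi((e^{ix\cdot\xi}-1)h).
\]
Then $(H^x+c)^{-1}g\Phi_xR=R-(H^x+c)^{-1}\in\fB$. Multiplying by $n(H^x+c)(H^x+n)^{-1}$ shows that $n(H^x+n)^{-1}\Phi_xR\in\fB$. By Lemma \ref{est}(d), this converges in norm to $\Phi_xR$. Averaging over $x$ with wider and wider Gaussian weights gives $\Phi(h)R\in\fB$.

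For large $c$, the Neumann series now shows that $\fB$ contains $(H_Q^{\rm fr}-E_g+c)^{-1}$ and $\Phi(h)(H_Q^{\rm fr}-E_g+c)^{-1}$. The functions of $(\Hf,\Pf)$ given by these resolvents separate points as $Q$ varies. By the Stone--Weierstrass theorem, $\fB$ contains every continuous function of $(\Hf,\Pf)$ that vanishes at infinity. These functions contain an approximate unit of $\fB$, which proves the last assertion of the lemma.

It follows that $\Phi(h)\chi(\Hf,\Pf)\in\fB$, and by conjugation that $\Phi(e^{is\omega+ix\cdot\xi}h)\chi(\Hf,\Pf)\in\fB$. The creation and annihilation parts have opposite frequencies in $s$. Fourier integration in $(s,x)$ therefore gives $a^\sharp(\theta h)\chi(\Hf,\Pf)\in\fB$ for $\theta\in C_c^\infty((0,\infty)\times\R^d)$. By approximation in $\|\cdot\|_\omega$, the same holds for $\theta=\one_C$. Finally, $a^\sharp(\one_Ch)$ changes $\Hf$ and $\Pf$ by bounded amounts, so cutoffs can be inserted between the factors of any monomial.
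\end{proof}

\end{document}
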